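\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\hat{\widehat}
\newcommand{\prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\kall}{\bar\kappa_{\textup{all}}}
\newcommand{\lam}{\lambda_{n,m,d,\alpha}}
\newcommand{\lss}[1]{\hat\pi^{\textup{LSS}}_{#1}}

\title{A Short Proof of Matching Map Recovery\\ with an Unknown Number of Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the recovery of a partial matching between $n$ and $m$ noisy vectors in $\mathbb R^d$ when the number of matches and the noise level are both unknown. Let $L=\log(4nm/\alpha)$. Minasyan, Galstyan, Hunanyan and Dalalyan showed that least squares with a data-driven stopping rule succeeds with probability $1-\alpha$ once the signal-to-noise ratio exceeds $5(dL)^{1/4}$. Their proof assumes $d\ge 400L$. We give a self-contained proof of a stronger statement in about one page. A single Chernoff bound shows that every squared distance is close to its mean in relative terms. The true pairs are then the smallest entries of the distance matrix, and the procedure reduces to sorting. We also determine how far the original statement extends in the dimension: it is true for $d/L\ge t_*$ and fails below $t_*$, for an absolute constant $t_*\in(60,64)$.
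\end{abstract}

\section{INTRODUCTION}

When two sets of descriptors are extracted from two views of the same object, only some of them have a counterpart in the other set. A matching procedure must then decide how many pairs to form as well as which ones. \citet{MGHD} proposed a procedure that does both without knowing the noise level. The purpose of this paper is to give an elementary proof of their main theorem.

We work in their model. For $m\ge n\ge2$, one observes
\begin{equation}\label{model}
X_i=\theta_i+\sigma\xi_i,\quad i\in[n],\qquad
X^\#_j=\theta^\#_j+\sigma^\#\xi^\#_j,\quad j\in[m].
\end{equation}
The vectors $\theta_i,\theta_j^\#\in\mathbb R^d$ are deterministic, the $n+m$ noise vectors are independent with law $\mathcal N(0,\mathbf I_d)$, and $\sigma_0^2=\sigma^2+(\sigma^\#)^2>0$ is unknown. The target is an injection $\pi^*:S^*\to[m]$, defined on a set $S^*\subset[n]$ of unknown size $k^*$, such that $\theta_i=\theta^\#_{\pi^*(i)}$ for $i\in S^*$. We call the pairs in $T=\{(i,\pi^*(i)):i\in S^*\}$ \emph{true} and the other pairs in $[n]\times[m]$ \emph{false}.

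The difficulty of the problem is measured by the smallest signal-to-noise ratio of a false pair,
\[
\kall=\min_{(i,j)\notin T}\kappa_{i,j},\qquad
\kappa_{i,j}=\|\theta_i-\theta_j^\#\|_2/\sigma_0 .
\]
It is compared with the threshold
\begin{equation}\label{rate}
\lam=4\big\{(dL)^{1/4}\vee(8L)^{1/2}\big\},\qquad L=\log(4nm/\alpha).
\end{equation}
The first term of the maximum dominates when $d\ge64L$, which we call the high-dimensional regime.

Theorem~1 of \citet{MGHD} asserts that their procedure returns $\pi^*$ with probability at least $1-\alpha$ if $\kall>\frac54\lam$. Its statement does not restrict $d$. Its proof, written for $n=m$, explicitly assumes $d\ge800\log(2n/\sqrt\alpha)$, that is, $d\ge400L$. Our contributions are as follows.
\begin{itemize}
\item We prove their result from two short lemmas, one on sorting and one on a single Gaussian vector. The proof quotes no earlier result and treats $m>n$ directly.
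\item The same proof replaces $5/4$ by a factor that is at most $5/4$ for $d\ge400L$, tends to $1$ as $d/L\to\infty$, and is finite for all $d>32L$.
\item We show that some restriction on $d$ is necessary. With one more Gaussian integral, we prove the original statement, with its constant $5/4$, for every value of $d/L$ at which it is true. This includes the whole high-dimensional regime.
\end{itemize}

\section{RELATED WORK}

The separation rate \eqref{rate} was identified by \citet{CD} for matching without outliers. \citet{GMD} allowed outliers in one of the two sets, and \citet{MGHD} in both. More recently, \citet{GKM} treated permutation recovery under an unknown scaling and translation.

The only earlier proof we know of the theorem considered here is the original one. It controls the linear and quadratic noise terms separately (Lemma~2 of that paper, which quotes a $\chi^2$ tail bound). It then proves an exchange inequality between an arbitrary matching and a restriction of $\pi^*$ (Lemma~1), deduces the recovery of sub-mappings (Theorem~2), and shows that the minimizers can be chosen nested (proof of Lemma~4). None of these steps is needed below. We do keep its overall plan, which is to bound the relative increments of the cost from above for $k<k^*$ and from below at $k=k^*$.

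Our tools are classical. That comparisons of individual distances can suffice for matching is already visible in \citet[Theorem~1]{CD}, where a greedy rule has the same guarantee as least squares. Tests on individual pairs are also used in database alignment \citep{DCK}. Lemma~\ref{lem:dev} is a crude form of the inequalities of \citet{LM} and \citet{Birge}, proved by the same method. Controlling all squared distances up to a factor $1\pm\gamma$ is familiar from the Johnson--Lindenstrauss lemma. The treatment of a ratio through a linear combination in Section~\ref{sec:upper} follows the proof of that lemma by \citet{DG}.

\section{MAIN THEORETICAL RESULT}\label{sec:main}

We first recall the procedure of \citet{MGHD}. A $k$-matching is an injection $\pi:S\to[m]$ with $S\subset[n]$ and $|S|=k$. Its cost is $\sum_{i\in S}\|X_i-X^\#_{\pi(i)}\|_2^2$. Let $\hat\Phi(k)$ be the least cost of a $k$-matching, and let the least sum of squares (LSS) estimator $\lss{k}$ be any minimizer. The tuning parameters are
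\[
\lambda=\tfrac14\lam^2,\qquad
\gamma=\lambda/d=4\sqrt{L/d}\ \vee\ 32L/d .
\]
The procedure examines $k=k_{\min},k_{\min}+1,\dots$ in turn and estimates the noise variance by $\bar\sigma_k^2=\hat\Phi(k)/(kd)$. It stops as soon as $k=n$ or $\hat\Phi(k+1)-\hat\Phi(k)>\frac{d+\lambda}{1-\gamma}\bar\sigma_k^2$. Since $\lambda=\gamma d$, this test reads
\begin{equation}\label{test}
\hat\Phi(k+1)-\hat\Phi(k)>\rho\,\frac{\hat\Phi(k)}k,
\qquad\text{where}\quad \rho=\frac{1+\gamma}{1-\gamma}.
\end{equation}
The output is the stopping index $\hat k$ together with $\lss{\hat k}$. Throughout, $1\le k_{\min}\le k^*$. This is implicit in the original statement and is necessary, because $\hat k\ge k_{\min}$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$. If $\gamma<1$ and $\kall>\lam/(1-\gamma)$, then
\begin{equation}\label{success}
\prob\big(\hat k=k^*\text{ and }\lss{\hat k}=\pi^*\big)\ge1-\alpha .
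\end{equation}
In particular, \eqref{success} holds if $d\ge400L$ and $\kall>\frac54\lam$.
\end{theorem}

The last sentence is the result established by \citet{MGHD}. It follows from the first claim because $d\ge400L$ is equivalent to $\gamma\le1/5$. The next theorem settles the dimensions that their statement includes and their proof leaves out.

\begin{theorem}[Exact range of the constant $5/4$]\label{thm:range}
There is an absolute constant $t_*\in(60,64)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha\in(0,1)$, $d\ge t_*L$ and $\kall>\frac54\lam$, then \eqref{success} holds.
\item[(b)] For every $t\in(0,t_*)$ other than $32$, there are an instance of \eqref{model} and an $\alpha\in(0,1)$ such that $d=tL$, $\kall>\frac54\lam$ and $\prob(\lss{\hat k}=\pi^*)<1-\alpha$.
\end{enumerate}
\end{theorem}

For $d=32L$ we have $\gamma=1$, and the procedure is undefined.

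\section{INTERMEDIATE RESULTS AND PROOF OF THEOREM \ref{thm:main}}\label{sec:proof}

Dividing the data by $\sigma_0$ changes neither $\kall$ nor the output, so we assume from now on that $\sigma_0=1$. For a pair $f=(i,j)$, put
\[
Z_f=X_i-X_j^\#\sim\mathcal N(\theta_i-\theta^\#_j,\mathbf I_d),\qquad D_f=\|Z_f\|_2^2 .
\]
We call $D_f$ the cost of $f$. Its mean is $d+\kappa_f^2$.

\subsection{Matching Map Recovery by Sorting}

The first lemma is deterministic. Let $\bar D=\frac1{k^*}\sum_{e\in T}D_e$ be the average cost of a true pair.

\begin{lemma}\label{lem:sort}
Let $\gamma<1$. We have $\hat k=k^*$ and $\lss{\hat k}=\pi^*$ whenever
\[
\textup{(A)}\quad\max_{e\in T}D_e\le\rho\min_{e\in T}D_e
\qquad\text{and}\qquad
\textup{(B)}\quad\min_{f\notin T}D_f>\rho\bar D .
\]
\end{lemma}

\begin{proof}
Sort all the costs as $D_{(1)}\le\dots\le D_{(nm)}$. By (B) and (A), a false pair $f$ satisfies $D_f>\rho\min_{e\in T}D_e\ge\max_{e\in T}D_e$. The true pairs are therefore strictly cheaper than all others, and $\lss{k^*}=\pi^*$. A $k$-matching consists of $k$ distinct pairs, and every subset of $T$ is a matching. Hence
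\[
\hat\Phi(k)\ge D_{(1)}+\dots+D_{(k)},\qquad\text{with equality for }k\le k^* .
\]
For $k<k^*$, condition (A) gives
\[
\hat\Phi(k+1)-\hat\Phi(k)=D_{(k+1)}\le\rho D_{(1)}\le\rho\,\hat\Phi(k)/k,
\]
so the procedure continues. It stops at $k^*$, either because $k^*=n$ or because (B) gives
\[
\hat\Phi(k^*+1)-\hat\Phi(k^*)\ge D_{(k^*+1)}>\rho\bar D=\rho\,\hat\Phi(k^*)/k^* .\qedhere
\]
\end{proof}

\subsection{Relative Deviations of the Costs}

Measuring deviations relative to the mean lets one bound serve for true and false pairs alike.

\begin{lemma}\label{lem:dev}
Let $Z\sim\mathcal N(\mu,\mathbf I_d)$, $M=d+\|\mu\|_2^2$ and $\gamma\in(0,1)$. Then
\[
\prob\big(\big|\|Z\|_2^2-M\big|>\gamma M\big)\le2e^{-d\gamma^2/16}.
\]
\end{lemma}

\begin{proof}
Completing the square in each coordinate gives, for $s<1/2$,
\begin{equation}\label{mgf}
\log\E e^{s\|Z\|_2^2}=\frac d2\log\frac1{1-2s}+\frac{s\|\mu\|_2^2}{1-2s}.
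\end{equation}
Since $\log x\le x-1$, this is at most $\frac{sM}{1-2s}=sM+\frac{2s^2M}{1-2s}$, hence at most $sM+4s^2M$ for $s\le1/4$. Markov's inequality with $s=\pm\gamma/8$ bounds each of the two tails by $e^{(4s^2-|s|\gamma)M}=e^{-M\gamma^2/16}$. Finally, $M\ge d$.
\end{proof}

\subsection{Recovery for Unknown $k^*$ and Unknown Noise Level}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $d\gamma^2\ge16L$. By Lemma~\ref{lem:dev} and the union bound, outside an event of probability at most $2nme^{-L}=\alpha/2$, every pair $f$ satisfies
\[
(1-\gamma)\,\E D_f\le D_f\le(1+\gamma)\,\E D_f .
\]
The true costs then lie in $[(1-\gamma)d,(1+\gamma)d]$, which gives (A). Since $\lam^2=4\gamma d$, a false pair $f$ has
\[
\E D_f\ge d+\kall^2>d+\frac{4\gamma d}{(1-\gamma)^2}=\rho^2d .
\]
Thus $D_f>(1-\gamma)\rho^2d=\rho(1+\gamma)d\ge\rho\bar D$, which is (B). Lemma~\ref{lem:sort} completes the proof.
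\end{proof}

\section{SMALLER DIMENSIONS AND PROOF OF THEOREM \ref{thm:range}}

This section goes beyond the range proved by \citet{MGHD} and is not used for Theorem~\ref{thm:main}. Put $t=d/L$ and $K=25\gamma/4$. The numbers $\gamma$, $\rho$ and $K$ depend only on $t$, and the condition $\kall>\frac54\lam$ becomes $\kall^2>Kd$. For $t>32$, that is for $\gamma<1$, define
\[
\psi(b)=\log(1-\rho b)+\log(1+b)+\frac{Kb}{1+b},\qquad
I(t)=\frac12\max_{0\le b<1/\rho}\psi(b).
\]
The following calculus lemma defines $t_*$. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:calc}
There is $t_*\in(60,64)$ such that, for $t>32$, we have $tI(t)\ge1$ if and only if $t\ge t_*$.
\end{lemma}

\subsection{Upper Bound}\label{sec:upper}

We use Lemma~\ref{lem:sort} again, but now control the two sides of (B) jointly.

\begin{proof}[Proof of Theorem~\ref{thm:range}(a)]
By Lemma~\ref{lem:dev} applied to the true pairs, (A) fails with probability at most $2ne^{-L}$. Fix a false pair $f$ and let $b$ maximize $\psi$. Markov's inequality and the convexity of the exponential give
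\begin{equation}\label{jensen}
\prob(D_f\le\rho\bar D)\le\E e^{b(\rho\bar D-D_f)/2}
\le\frac1{k^*}\sum_{e\in T}\E e^{b(\rho D_e-D_f)/2}.
\end{equation}
Fix $e\in T$. The $d$ coordinate pairs of $(Z_e,Z_f)$ are independent bivariate Gaussians with unit variances and a common correlation $r$. We may therefore write $Z_f=\mu+rZ_e+\sqrt{1-r^2}\,W$, where $\|\mu\|_2^2>Kd$ and $W\sim\mathcal N(0,\mathbf I_d)$ is independent of $Z_e$.

Reweighting by the density $(1-\rho b)^{d/2}e^{\rho bD_e/2}$ multiplies the covariance of $Z_e$ by $1/(1-\rho b)$ and does not affect $W$. Under the new law, $Z_f\sim\mathcal N(\mu,v\mathbf I_d)$ for some $v\ge1$. Put $x=1+bv$. Formula \eqref{mgf}, applied to $Z_f/\sqrt v$ with $s=-bv/2$, yields
\[
\log\E e^{b(\rho D_e-D_f)/2}\le-\frac d2\Big\{\log(1-\rho b)+\log x+\frac{Kb}x\Big\}.
\]
The function $x\mapsto\log x+Kb/x$ increases for $x\ge Kb$. Since $K\le8\gamma\le2/(1-\gamma)=1+\rho$, we have $Kb\le1+b\le x$. The expression in braces is thus at least $\psi(b)=2I(t)$.

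By Lemma~\ref{lem:calc}, the right side of \eqref{jensen} is at most $e^{-dI(t)}\le e^{-L}$. So (A) and (B) both hold outside an event of probability at most $(2n+nm)e^{-L}\le\alpha/2$, and Lemma~\ref{lem:sort} applies.
\end{proof}

\subsection{Lower Bounds}

For the counterexamples we use Cram\'er's theorem in the following form \citep[Section~2.2]{DZ}. If $Y_1,Y_2,\dots$ are i.i.d.\ real random variables whose moment generating function is finite near $0$, then
\[
\lim_{d\to\infty}\frac1d\log\prob(Y_1+\dots+Y_d\ge0)=\inf_{s\ge0}\log\E e^{sY_1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
Take $n=m=2$, $k_{\min}=1$ and $\alpha=16e^{-d/t}$ with $d$ large. Then $\alpha<1$ and $d=tL$.

If $t<32$, then $\gamma>1$ and $\rho<0$. As $\hat\Phi(2)\ge\hat\Phi(1)>0$ almost surely, the test \eqref{test} stops the procedure at $k=1$. When $k^*=2$ it therefore fails almost surely, however large $\kall$ is.

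If $32<t<t_*$, Lemma~\ref{lem:calc} provides $\varepsilon>0$ with $I(t)+\varepsilon<1/t$. Let $\mu=\sqrt{K+2\varepsilon}\,(1,\dots,1)$ and
\[
\theta_1=\theta_1^\#=0,\qquad\theta_2=2\mu,\qquad\theta_2^\#=\mu .
\]
Then $T=\{(1,1)\}$ and $\kall^2=(K+2\varepsilon)d>Kd$. If the output is $\pi^*$, then $\hat\Phi(1)=D_{1,1}$ and \eqref{test} holds at $k=1$. Since $\hat\Phi(2)\le D_{1,1}+D_{2,2}$, this forces $D_{2,2}>\rho D_{1,1}$.

The failure probability is thus at least $\prob(\rho D_{1,1}-D_{2,2}\ge0)$. The vectors $Z_{1,1}$ and $Z_{2,2}$ are independent, and $\rho D_{1,1}-D_{2,2}$ is a sum of i.i.d.\ variables $Y_1,\dots,Y_d$, one for each coordinate. By \eqref{mgf}, for $0\le b<1/\rho$,
\[
\log\E e^{bY_1/2}=-\frac{\psi(b)}2-\frac{\varepsilon b}{1+b}\ge-I(t)-\varepsilon,
\]
and the left side is infinite for $b\ge1/\rho$. By Cram\'er's theorem, the failure probability is at least $e^{-d(I(t)+\varepsilon+o(1))}$. This exceeds $\alpha=16e^{-d/t}$ for large $d$.
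\end{proof}

\section{COMPUTATIONAL ASPECTS}

\citet{MGHD} compute each $\hat\Phi(k)$ by solving a minimum cost flow problem, and in their Section~5.3 they suggest greedy matching as a speed-up. Our proof gives a guarantee for a shortcut of this kind. Sort the costs once, run the test \eqref{test} with $D_{(1)}+\dots+D_{(k)}$ in place of $\hat\Phi(k)$, and return the $\hat k$ cheapest pairs.

Under (A) and (B), the proof of Lemma~\ref{lem:sort} shows that this rule returns $T$. Theorems~\ref{thm:main} and~\ref{thm:range}(a) therefore hold for it as well, and it takes $O(nmd+nm\log(nm))$ operations. When (A) or (B) fails, the selected pairs need not form a matching, so we make no claim about this rule at low signal-to-noise ratios.

\section{CONCLUSION AND DISCUSSION}

The recovery theorem of \citet{MGHD} follows from one event: all squared distances lie within a factor $1\pm\gamma$ of their means. It then suffices that the mean cost of a false pair exceed that of a true pair by more than a factor $\rho^2$. One factor $\rho$ absorbs the fluctuations and the other triggers the stopping rule. In this view, the constants $5/4$ and $400$ both correspond to the single value $\gamma=1/5$.

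The proof of Theorem~\ref{thm:main} uses Gaussianity only through Lemma~\ref{lem:dev}, and it does not use the joint law of the distances. The negative part of Theorem~\ref{thm:range} concerns this procedure with this tuning. It is not a lower bound for other estimators.

\appendix

\section{Proof of Lemma \ref{lem:calc}}\label{app}

We show that $tI(t)$ exceeds $1$ for $t\ge64$, is continuous and nondecreasing on $(32,64]$, and is less than $1$ at $t=60$. These three facts imply the lemma.

\paragraph{The range $t\ge64$.}
Here $\gamma=4/\sqrt t\le1/2$. Take $b=\gamma/8\le1/16$. Then $b^2=1/(4t)$, $K=50b$ and $\rho\le1+4\gamma=1+32b\le3$. Hence
\[
(1-\rho b)(1+b)=1-(\rho-1)b-\rho b^2\ge1-35b^2\ge e^{-38b^2},
\]
where the last step uses $e^{-y}\le1-y+y^2/2$ for $y\ge0$ and $722b^4\le3b^2$. Also $Kb/(1+b)\ge\frac{800}{17}b^2\ge47b^2$. Therefore $\psi(b)\ge9b^2$ and $tI(t)\ge9/8$.

\paragraph{The range $32<t\le64$.}
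Here $\gamma=32/t\in[1/2,1)$. For fixed $b\in[0,1/\rho)$,
\[
\frac{\partial\psi(b)}{\partial\gamma}
=-\frac{2b}{(1-\gamma)^2(1-\rho b)}+\frac{25b}{4(1+b)}\le-8b+\frac{25b}4\le0 .
\]
The interval $[0,1/\rho)$ also shrinks as $\gamma$ grows, so $I$ is nondecreasing in $t$. Since $I\ge\psi(0)/2=0$, the same is true of $tI(t)$. Continuity follows from the substitution $a=\rho b$, which expresses
\[
e^{2I(t)}=\max_{0\le a\le1}\,(1-a)(1+a/\rho)\,e^{Ka/(\rho+a)}
\]
as the maximum of a jointly continuous function over a fixed compact interval.

\paragraph{The value $t=60$.}
Here $\gamma=8/15$, $\rho=23/7$ and $K=10/3$. For $0\le b<1/\rho$,
\[
\log(1-\rho b)\le\tfrac65(1-\rho b)-1-\log\tfrac65,\qquad
\log(1+b)\le b,\qquad
\frac b{1+b}\le\frac{1+196b}{225}.
\]
The first two bounds are instances of $\log x\le x-1$, and the third is equivalent to $(1-14b)^2\ge0$. Substituting them in the definition of $\psi$ gives
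\[
\psi(b)\le\Big(\frac15-\log\frac65+\frac2{135}\Big)+\Big(1+\frac{392}{135}-\frac{138}{35}\Big)b .
\]
The coefficient of $b$ is negative. Since $\log(6/5)>0.182$, the constant term is less than $0.033<1/30$. Thus $60\,I(60)<1$. \qed

\end{document}
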